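\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathfrak D}
\newcommand{\TsD}{\mathrm T\D}
\newcommand{\F}{\mathfrak F}
\newcommand{\Gf}{\mathfrak G}
\newcommand{\JacF}{\mathit{JF}}
\newcommand{\Nor}{\mathcal N}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Limits of interacting reinforced random walks]{The possible limits of vertex reinforced random walks with exponential interaction}
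\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; secondary 37C10, 37D10, 62L20}
\keywords{reinforced random walk, stochastic approximation, degenerate equilibrium, asymptotic phase}

\begin{abstract}
We study the model of Pires, Prado and Rosales for $m$ reinforced random walks with exponential interaction on a complete graph. We show that the associated vector field has finitely many equilibria for every choice of the interaction strengths. For all symmetric strengths, the occupation measures therefore converge almost surely. We then determine the possible limits: an equilibrium is the limit with positive probability if and only if its basin of attraction has positive volume. This criterion needs no hyperbolicity and holds for every smooth positive transition rule. It is proved by showing that the process has an absolutely continuous asymptotic phase on the centre manifold. As an application, two or three critically repelling random walks on $\Z$ are shown to be transient and of exact order $n/\sqrt{\log n}$.
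\end{abstract}

\maketitle

\section{Introduction}

Consider $m\ge2$ random walks $W^1,\dots,W^m$ on the complete graph with vertex set $[d]=\{1,\dots,d\}$, $d\ge2$, defined on a complete probability space. Let $\F_n$ be the $\sigma$-algebra generated by their first $n$ steps. The occupation measures of the walks are
\[
 X^i_v(n)=\frac1{n+d}\Big(1+\sum_{k=1}^n\mathbf 1\{W^i(k)=v\}\Big),
 \qquad i\in[m],\ v\in[d],\ n\ge0 .
\]
The vector $X(n)=(X^i_v(n))$ lies in the product $\D$ of $m$ copies of the $(d-1)$-simplex. We write $\D^\circ$ for the relative interior of $\D$, $\TsD$ for its tangent space, and $\vol$ for Lebesgue measure on $\D$. Given $\F_n$, the walks move independently, with
\begin{equation}\label{eq:trans}
 \Prb\big(W^i(n+1)=v\mid\F_n\big)=\pi^i_v(X(n)),
\end{equation}
where $\pi:\D\to\D^\circ$ is a $C^\infty$ map. The model with exponential interaction, introduced by Pires, Prado and Rosales \cite{PPR}, is given by
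\begin{equation}\label{eq:pi}
 \pi^i_v(x)=\frac{\exp\big(\sum_j\alpha^{ij}_vx^j_v\big)}{\sum_u\exp\big(\sum_j\alpha^{ij}_ux^j_u\big)},
\end{equation}
with real strengths that satisfy
\begin{equation}\label{eq:sym}
 \alpha^{ij}_v=\alpha^{ji}_v .
\end{equation}

The process $X$ is a stochastic approximation of the semi-flow $\{\phi_t\}_{t\ge0}$ generated on $\D$ by the vector field $F(x)=-x+\pi(x)$. Under \eqref{eq:pi} and \eqref{eq:sym}, Theorem 1 of \cite{PPR} shows that
\[
 L(x)=\sum_{i,v}x^i_v\log x^i_v-\frac12\sum_{i,j,v}\alpha^{ij}_vx^i_vx^j_v
\]
decreases strictly along non-constant orbits. Theorem 2 of \cite{PPR} then makes three assertions. A hyperbolic stable equilibrium is the limit of $X$ with positive probability. A hyperbolic unstable one is the limit with probability zero. Finally, \emph{if} the equilibria are isolated, then $X$ converges almost surely to one of them.

Other work goes further in several directions. Prado and Rosales \cite{PR} prove convergence for almost all parameters in a related model with power weights. Convergence without isolated equilibria is obtained from the {\L}ojasiewicz inequality by Tadi\'c \cite{Ta} for analytic gradient algorithms, and by Bena\"im \cite{B16} for gradient-like fields under angle and spectral conditions. As to which equilibria can be limits, attainable attractors have positive probability \cite[Theorem 7.3]{B99}. Equilibria having an eigenvalue with positive real part have probability zero, whether hyperbolic or not; see Pemantle \cite{P90}, Brandi\`ere and Duflo \cite{BD}, and the corrected and extended treatment by Raimond and Tarr\`es \cite{RT}. These criteria leave out the equilibria that are not attractors and have no such eigenvalue. In dimension one those are treated by Pemantle's theorem on touchpoints \cite{P91} and by Tarr\`es \cite{T00}, and \cite{RT} also excludes points that repel weakly in every direction. We know of no earlier criterion for general degenerate saddles in higher dimension.

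The main contribution of this article is a necessary and sufficient condition that applies to every equilibrium: it is a limit of $X$ with positive probability exactly when its basin has positive volume. More is true, in that $X$ and an orbit with uniformly distributed initial point have the same negligible sets of asymptotic behaviours at the equilibrium. We also show that the isolation hypothesis of \cite{PPR} is always satisfied.

Several earlier ideas enter the proofs. For the finiteness of the set of equilibria we combine curve selection with Ax's theorem \cite{Ax}. This is the method used by Wang \cite{W} for the critical points of Gaussian mixtures, and extended in \cite{AR,O}. The shadowing of a stochastic approximation by a single orbit is due to Hirsch \cite{H} and to Bena\"im and Hirsch; see \cite[Section 8]{B99} and \cite{B16}. What we add is control of the \emph{law} of the shadowing orbit, which turns out to have a density although the noise is discrete. For this we use Lindeberg's replacement method, together with the idea of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR} of obtaining densities by freezing coefficients.

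\section{Statement of the results}
\subsection{Main results}
The first result does not require the symmetry \eqref{eq:sym}.

\begin{theorem}\label{th:finite}
Let $\pi$ be given by \eqref{eq:pi} with arbitrary real $\alpha^{ij}_v$. Then $F^{-1}(0)$ is finite.
\end{theorem}

The second result is stated in terms of the following notions.

\begin{definition}[basins and saturated sets]
The \emph{basin} of an equilibrium $p$ is $B(p)=\{x\in\D:\phi_t(x)\to p\}$. Write $x\sim x'$ if $|\phi_{t+s}(x)-\phi_t(x')|=O(e^{-\delta t})$ as $t\to\infty$, for some $s\in\R$ and $\delta>0$. A subset of $\D$ is \emph{saturated} if it is a union of classes of this equivalence relation. We say that $X$ \emph{follows} $x$ if, for some possibly random $s\in\R$ and $\delta>0$,
\[
 |X(n)-\phi_{s+\log n}(x)|=O(n^{-\delta}).
\]
\end{definition}

Every basin is a saturated Borel set. Since $F$ is bounded, the points followed by a realisation of $X$, if there are any, form exactly one class.

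\begin{theorem}\label{th:main}
Let $\pi:\D\to\D^\circ$ be any $C^\infty$ map, let $X$ be defined by \eqref{eq:trans}, and let $p$ be any equilibrium of $F$. Then:
\begin{enumerate}[(i)]
\item $\Prb\big(\lim_nX(n)=p\big)>0$ if and only if $\vol B(p)>0$;
\item almost surely on $\{\lim_nX(n)=p\}$, the process $X$ follows a point of $B(p)$;
\item for every saturated Borel set $S\subset B(p)$,
\[
 \Prb(X\text{ follows a point of }S)>0\quad\Longleftrightarrow\quad\vol S>0 .
\]
\end{enumerate}
\end{theorem}

Together, these give the following form of \cite[Theorem 2]{PPR}, with no assumption on the equilibria.

\begin{corollary}\label{cor}
Assume \eqref{eq:pi} and \eqref{eq:sym}. Then $X(n)$ converges almost surely, and the support of its limit is exactly the finite set
\[
 \{p\in F^{-1}(0):\vol B(p)>0\}.
\]
This set contains every local minimum of $L$. The equivalence in Theorem~\ref{th:main}(iii) holds for all saturated Borel sets $S\subset\D$.
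\end{corollary}

Under \eqref{eq:pi} and \eqref{eq:sym}, the volume condition can often be read from a Taylor expansion. The Jacobian $\JacF(p)$, acting on $\TsD$, then has real spectrum. The case left undecided by the linearisation is that in which its largest eigenvalue is $0$. In that case let $u\mapsto\iota(u)=p+u+\omega(u)$, $u\in\ker\JacF(p)$, parametrise a sufficiently smooth centre manifold. We shall see that
\begin{equation}\label{eq:P}
 L(\iota(u))=L(p)+P(u)+O(|u|^{k+1})
\end{equation}
for a non-zero homogeneous polynomial $P$ of some degree $k\ge3$. Let $\Sph_p$ be the unit sphere of $\ker\JacF(p)$ for the norm given by $|u|^2=\sum_{i,v}(u^i_v)^2/p^i_v$.

\begin{theorem}\label{th:test}
In this situation, suppose that the critical points of $P|_{\Sph_p}$ are non-degenerate and that $P$ vanishes at none of them. Then $\Prb(\lim_nX(n)=p)>0$ if and only if $P|_{\Sph_p}$ has a local minimum at which $P>0$.

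When the kernel is a line, the hypothesis is automatic, and the probability is zero if and only if $k$ is even and $P\le0$.
\end{theorem}

\subsection{Examples}
\subsubsection{Attracting walks with a degenerate saddle}
In both cases of the next theorem, the eigenvalues of $\JacF(p)$ are $0$ and $-1$, and $p$ is not an attractor. The conclusions are opposite. The second case is an analogue of the touchpoints of \cite{P91}.

\begin{theorem}\label{th:saddle}
Let $\pi$ be given by \eqref{eq:pi}.
\begin{enumerate}[(i)]
\item Let $d\ge3$ and $\alpha^{ij}_v=d/m$ for all $i,j,v$. For $p=(\frac1d,\dots,\frac1d)$ we have $\Prb(\lim_nX(n)=p)=0$.
\item Let $d=2$, $\alpha^{ij}_1=(4-\log3)/m$ and $\alpha^{ij}_2=(\frac43+\log3)/m$ for all $i,j$. For $p=(\frac14,\frac34,\dots,\frac14,\frac34)$ we have $\Prb(\lim_nX(n)=p)>0$.
\end{enumerate}
\end{theorem}

\subsubsection{Critically repelling random walks on $\Z$}
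Let $S_n=(S^1_n,\dots,S^m_n)$ be nearest neighbour walks on $\Z$, started at $0$, whose steps are conditionally independent given the past. The first steps are symmetric, and for $n\ge1$,
\[
 \Prb\big(S^i_{n+1}=S^i_n+1\mid S_1,\dots,S_n\big)
 =\frac1{1+\exp\big(\beta\sum_{j\ne i}S^j_n/n\big)} .
\]
For $m=2$, Prado, Coletti and Rosales \cite{PCR} prove recurrence when $0\le\beta\le1$ and transience when $\beta>2$. For $m=3$, Theorem 6 of \cite{PPR} treats $\beta<2$ and large $\beta$. Item (iii) of Theorem~\ref{th:main} lets us describe the critical value. Let
\[
 \Sph=\Big\{\theta\in\R^m:\sum_i\theta_i=0,\ \sum_i\theta_i^2=1\Big\},
\]
which is a pair of points if $m=2$ and a circle if $m=3$.

\begin{theorem}\label{th:Z}
Let $\beta=2$ and $m\in\{2,3\}$. Almost surely,
\[
 \lim_{n\to\infty}\frac{\sqrt{\log n}}{n}\,S_n=\sqrt3\,\Theta,
\]
where $\Theta\in\Sph$ is random and its law has the same null sets as the uniform measure on $\Sph$. In particular, almost surely $|S^i_n|\to\infty$ for every $i$.
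\end{theorem}

\section{Proof of Theorem~\ref{th:finite}: The set of equilibria}
We use two classical results. The first is the curve selection lemma \cite{Lo}: if $p$ is a non-isolated point of a real analytic set, there is a non-constant curve $x(t)$, analytic near $t=0$, with $x(0)=p$ and with $x(t)$ in the set for small $t\ge0$. The second is Ax's theorem \cite{Ax}: if $y_1,\dots,y_k$, $k\ge1$, are germs of analytic functions of one variable that are linearly independent over $\mathbb Q$ modulo constants, then
\[
 \operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_k,e^{y_1},\dots,e^{y_k})\ge k+1 .
\]

\begin{proof}[Proof of Theorem~\ref{th:finite}]
The set $F^{-1}(0)$ is a compact analytic subset of $\D^\circ$. If it is infinite, it contains a non-constant analytic curve $x(t)$. Along this curve, \eqref{eq:pi} gives
\begin{equation}\label{eq:y}
 y^i_v:=\log\frac{x^i_v}{x^i_d}=\sum_j\big(\alpha^{ij}_vx^j_v-\alpha^{ij}_dx^j_d\big),
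 \qquad x^i_v=\frac{e^{y^i_v}}{\sum_ue^{y^i_u}} .
\end{equation}
The germs $y^i_v$ are not all constant. Choose among them a maximal family $y_1,\dots,y_k$ that is linearly independent over $\mathbb Q$ modulo constants, and put $K=\mathbb C(e^{y_1},\dots,e^{y_k})$. Each $y^i_v$ is a constant plus a rational combination of $y_1,\dots,y_k$, so $e^{y^i_v}$ is algebraic over $K$. By the second identity in \eqref{eq:y}, so is each $x^i_v$. By the first, so is each $y^i_v$. Hence $K(y_1,\dots,y_k)$ has transcendence degree at most $k$ over $\mathbb C$, contrary to Ax's theorem.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: The asymptotic phase}
We project the process onto a centre manifold and pull it back by the flow. The result is close to a martingale, and its limit determines the orbit that $X$ follows. We begin with a lemma showing that limits of this kind have densities.

\subsection{A density lemma}
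Write $\Nor(z,\Sigma)$ for the Gaussian law with mean $z$ and covariance $\Sigma$, and $\|\mu\|_\TV=\sup_{|f|\le1}|\int f\,d\mu|$.

\begin{lemma}\label{lem:density}
Let $0<\eta\le1/120$ and $C_0\ge1$. Let $(Z_k)_{k\ge N}$ be an $\R^r$-valued process adapted to a filtration $(\Gf_k)$ with $\Gf_N$ trivial. Suppose that $Z_{k+1}-Z_k=M_k+R_k$, where $M_k$ is $\Gf_{k+1}$-measurable and
\[
 \E[M_k\mid\Gf_k]=0,\qquad|M_k|\le C_0k^{-1+\eta},\qquad|R_k|\le C_0k^{-2+2\eta}.
\]
Suppose also that, for $k\ge n\ge N$, there are $\Gf_n$-measurable symmetric matrices $\Gamma_{n,k}$ with
\begin{gather}
 C_0^{-1}k^{-2-2\eta}I\le\Gamma_{n,k}\le C_0k^{-2+2\eta}I,\label{eq:ell}\\
 \sum_{k\ge n}\E\big\|\E[M_kM_k^T\mid\Gf_k]-\Gamma_{n,k}\big\|\le C_0n^{-3/2+3\eta}.\label{eq:freeze}
\end{gather}
Put $\Sigma_n=\sum_{k\ge n}\Gamma_{n,k}$. Then $Z=\lim_kZ_k$ exists almost surely, its law $\mu$ is absolutely continuous, and
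\[
 \E\sup_{k\ge n}|Z-Z_k|^2\le Cn^{-1+2\eta},\qquad
 \|\mu-\Nor(Z_N,\Sigma_N)\|_\TV\le CN^{-1/10},
\]
where $C$ depends only on $C_0$ and $r$.
\end{lemma}

\begin{proof}
The convergence and the first bound follow from Doob's $L^2$ inequality. Let $\nu_n$ be the expectation of the random measure $\Nor(Z_n,\Sigma_n)$. Each $\nu_n$ is absolutely continuous, and $\nu_n\to\mu$ weakly.

Fix $n\ge N$ and a bounded function $f$ with $a_j=\sup\|D^jf\|<\infty$ for $j=1,2,3$. For $k\ge n$ put $f_k=f*\Nor(0,\sum_{l\ge k}\Gamma_{n,l})$. These functions are $\Gf_n$-measurable, their derivatives obey the same bounds, and $f_k=f_{k+1}*\Nor(0,\Gamma_{n,k})$. Taylor's formula gives
\begin{align*}
 \E[f_{k+1}(Z_{k+1})\mid\Gf_k]&=f_{k+1}(Z_k)+\tfrac12\tr\big(D^2f_{k+1}(Z_k)\,\E[M_kM_k^T\mid\Gf_k]\big)\\
 &\qquad+O(a_1k^{-2+2\eta}+a_3k^{-3+3\eta}),\\
 f_k(Z_k)&=f_{k+1}(Z_k)+\tfrac12\tr\big(D^2f_{k+1}(Z_k)\,\Gamma_{n,k}\big)+O(a_3k^{-3+3\eta}).
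\end{align*}
Subtract, take expectations and sum over $k\ge n$. Since $f_k(Z_k)\to f(Z)$ and $\E f_n(Z_n)=\int f\,d\nu_n$, we get
\begin{equation}\label{eq:lind}
 \Big|\int f\,d(\mu-\nu_n)\Big|\le C\big(a_1n^{-1+2\eta}+a_2n^{-3/2+3\eta}+a_3n^{-2+3\eta}\big).
\end{equation}

Let $\gamma_b=\Nor(0,b^2I)$, where $(2n)^{-5/8}\le b\le n^{-5/8}$. If $f$ is the convolution of $\gamma_b$ with a function bounded by $1$, then $a_j\le Cb^{-j}$. Thus \eqref{eq:lind} yields
\[
 \|\mu*\gamma_b-\nu_n*\gamma_b\|_\TV\le Cn^{-1/8+3\eta}.
\]
Translation by $y$ moves $\Nor(Z_n,\Sigma_n)$ in total variation by at most $C|\Sigma_n^{-1/2}y|\le Cn^{1/2+\eta}|y|$. Hence $\|\nu_n*\gamma_b-\nu_n\|_\TV\le Cn^{-1/8+\eta}$, and so
\[
 \|\mu*\gamma_b-\nu_n\|_\TV\le Cn^{-1/10}.
\]
The value $b=(2n)^{-5/8}$ is allowed both for $n$ and for $2n$. Therefore $\|\nu_{2n}-\nu_n\|_\TV\le Cn^{-1/10}$. The sequence $(\nu_{2^jN})_j$ is thus Cauchy in total variation, and its limit must be $\mu$. It follows that $\mu$ is absolutely continuous and that $\|\mu-\nu_N\|_\TV\le CN^{-1/10}$. Finally, $\nu_N=\Nor(Z_N,\Sigma_N)$ because $\Gf_N$ is trivial.
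\end{proof}

\subsection{The flow near an equilibrium}
In this subsection and the next, $p$ is an equilibrium at which $\JacF(p)$ has no eigenvalue with positive real part. Note that $p=\pi(p)\in\D^\circ$. Let $\TsD=E^c\oplus E^s$ be the splitting into centre and stable subspaces, let $A_c$ and $A_s$ be the corresponding blocks of $\JacF(p)$, and let $r=\dim E^c$. If $r=0$, Lebesgue measure on $E^c$ means the unit mass at $0$, and the assertions below about $E^c$-valued variables are trivial.

Choose $\lambda\in(0,\frac14]$ and an inner product on $E^s$ with $\langle A_sw,w\rangle\le-2\lambda|w|^2$. Next fix
\begin{equation}\label{eq:eta}
 0<\eta<\min\Big\{\frac\lambda{15},\frac1{120(r+1)}\Big\}.
\end{equation}
Since $A_c$ has imaginary spectrum, there is an inner product on $E^c$ with $|\langle A_cu,u\rangle|\le\eta|u|^2/3$. Give $E^c\times E^s$ the product inner product. From now on, $C$ and $c$ denote positive constants that may depend on these choices.

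By the centre manifold theorem \cite{C,S}, for any finite $\ell$ there is a $C^\ell$ map $\omega$ from a neighbourhood of $0$ in $E^c$ to $E^s$, with $\omega(0)=0$ and $D\omega(0)=0$, such that $F$ is tangent to $\{p+u+\omega(u)\}$. Take any $\ell\ge10$ and use the chart
\[
 \chi(p+u+v)=(u,v-\omega(u)),\qquad u\in E^c,\ v\in E^s .
\]
In this chart $F$ takes the form $(A_cu,A_sw)+K(u,w)$, where $K(0)=0$, $DK(0)=0$, and the second component of $K$ vanishes on $\{w=0\}$.

We extend this field to $E^c\times E^s$ in two steps. First, multiply $K$ by a bump function rescaled to a ball so small that the derivative of the product has norm at most $\eta/3$. Second, multiply $A_cu$ by a smooth compactly supported $\vartheta:E^c\to[0,1]$ that equals $1$ near $0$ and satisfies $\|A_c\|\,|u|\,|\nabla\vartheta(u)|\le\eta/3$. A slowly decreasing function of $\log|u|$ will do.

Call the resulting field $H=(H^c,H^s)$, and put $g(u)=H^c(u,0)$. The maps $H^c$ and $H^s-A_sw$ are bounded, together with their derivatives of order at most $5$, and
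\begin{equation}\label{eq:H}
 \langle H^s(u,w),w\rangle\le-\lambda|w|^2,\quad
 \langle DH(y)e,e\rangle\le\eta|e|^2,\quad
 |\langle Dg(u)e,e\rangle|\le\eta|e|^2 .
\end{equation}
Fix a closed ball $O=\{|y|\le\varepsilon\}$ such that, on the ball of twice the radius, $\chi^{-1}$ is defined with values in $\D^\circ$ and $H$ is the image of $F$.

Let $\tilde\phi_t=(u_t,w_t)$ and $\psi_t$ be the flows of $H$ and $g$. For $t\ge0$ and $1\le j\le4$,
\begin{equation}\label{eq:growth}
 |w_t(u,w)|\le e^{-\lambda t}|w|,\qquad
 \|D^j\tilde\phi_t\|+\|D^j\psi_{\pm t}\|\le Ce^{j\eta t}.
\end{equation}
The first bound and the case $j=1$ are immediate from \eqref{eq:H}. For $j\ge2$, the $j$-th derivative solves the variational equation with a forcing term that is $O(e^{j\eta t})$ by induction, and variation of constants gives the bound.

By a \emph{strip} we mean a set $\{(u,w):|w|\le R\}$. Strips are convex and forward invariant. The next lemma constructs the classical projection along stable fibres. We include a proof because we need uniform $C^2$ bounds.

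\begin{lemma}\label{lem:h}
There is a $C^2$ map $h:E^c\times E^s\to E^c$ with $h(u,0)=u$ and $h\circ\tilde\phi_t=\psi_t\circ h$. On each strip, $Dh$ and $D^2h$ are bounded, $Dh\,Dh^T\ge cI$, and
\begin{equation}\label{eq:fibre}
 |y-(h(y),0)|\le C|w|\qquad\text{for }y=(u,w).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 q_t:=\partial_t(\psi_{-t}\circ u_t)=D\psi_{-t}(u_t)\big[H^c(u_t,w_t)-H^c(u_t,0)\big].
\]
By \eqref{eq:growth}, on each strip $\|q_t\|_{C^0}\le Ce^{(\eta-\lambda)t}$ and $\|q_t\|_{C^3}\le Ce^{7\eta t}$. The interpolation inequality $\|q\|_{C^2}\le C\|q\|_{C^0}^{1/3}\|q\|_{C^3}^{2/3}$, applied on unit balls, gives $\|q_t\|_{C^2}\le Ce^{(5\eta-\lambda/3)t}$ on each strip. This is integrable by \eqref{eq:eta}. Hence
\[
 h=\lim_{t\to\infty}\psi_{-t}\circ u_t=u+\int_0^\infty q_t\,dt
\]
is $C^2$, with first and second derivatives bounded on strips. The two identities follow from this formula, and \eqref{eq:fibre} follows from the first of them.

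Since $D_uh(u,0)=I$, we have $Dh\,Dh^T\ge I/4$ on a thin strip. Any given strip is mapped into the thin one by some $\tilde\phi_T$, and
\[
 Dh(y)=D\psi_{-T}\big(h(\tilde\phi_Ty)\big)\,Dh(\tilde\phi_Ty)\,D\tilde\phi_T(y).
\]
The outer factors have uniformly bounded inverses because $DH$ is bounded. This proves the lower bound.
\end{proof}

If $\psi_t(z)\to0$, then $t\mapsto\chi^{-1}(\psi_t(z),0)$ is an orbit of $F$ for large $t$. For a saturated Borel set $S\subset B(p)$, we may therefore define the Borel set
\[
 \widehat S=\big\{z\in E^c:\psi_t(z)\to0\text{ and }\chi^{-1}(\psi_t(z),0)\in S\text{ for all large }t\big\}.
\]

\begin{lemma}\label{lem:vol}
We have $\vol S>0$ if and only if $\widehat S$ has positive Lebesgue measure in $E^c$.
\end{lemma}

\begin{proof}
Let $S'=h^{-1}(\widehat S)$. As $h$ is a surjective $C^1$ submersion, $S'$ is null if and only if $\widehat S$ is. By \eqref{eq:growth} and \eqref{eq:fibre}, $|\tilde\phi_t(y)-(\psi_t(h(y)),0)|=O(e^{-\lambda t})$. Since $S$ is saturated, it follows that $y\in S'$ if and only if $\tilde\phi_t(y)\to0$ and $\chi^{-1}(\tilde\phi_t(y))\in S$ for all large $t$. Consequently,
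\[
 S\subset\bigcup_{j\ge1}\phi_j^{-1}\big(\chi^{-1}(S'\cap O)\big),\qquad
 S'\subset\bigcup_{j\ge1}\tilde\phi_{-j}\big(\chi(S\cap\chi^{-1}(O))\big).
\]
All the maps here are diffeomorphisms onto their images, so $S$ is null if and only if $S'$ is.
\end{proof}

\subsection{The process near an equilibrium}
It is convenient to shift time and put $Y_k=X(k-d)$ for $k\ge d$. This is a time-inhomogeneous Markov chain, and
\begin{equation}\label{eq:SA}
 Y_{k+1}-Y_k=\frac{F(Y_k)+U_k}{k+1},
\end{equation}
where the $U_k$ are bounded martingale differences. The conditional covariance of $U_k$ is block diagonal, with blocks $\diag(\pi^i)-\pi^i(\pi^i)^T$ evaluated at $Y_k$. It is a smooth function of $Y_k$ and is uniformly positive definite on $\TsD$. Since every step has positive probability,
\begin{equation}\label{eq:reach}
 \Prb(Y_N=x)>0\quad\text{whenever $x\in\D$ and all $Nx^i_v$ are positive integers.}
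\end{equation}

Let $N_0$ be a large constant. Fix $N\ge N_0$ and a state $x$ as in \eqref{eq:reach} that lies in $\chi^{-1}(O)$. We work under $\Prb_{N,x}=\Prb(\,\cdot\mid Y_N=x)$. None of the constants below depends on $N$ or $x$. Let
\[
 \tau=\inf\{k\ge N:Y_k\notin\chi^{-1}(O)\},\qquad V_k=\chi(Y_k)\quad(N\le k\le\tau).
\]
For $k<\tau$, Taylor's formula gives
\begin{equation}\label{eq:V}
 V_{k+1}=V_k+\frac{H(V_k)+\zeta_k}k+O(k^{-2}),
\end{equation}
where $\zeta_k=D\chi(Y_k)U_k$. The conditional covariance of $\zeta_k$ is $Q(V_k)$, for a Lipschitz positive definite matrix function $Q$ on $O$.

Extend $Q$ to $E^c\times E^s$ by composing it with the nearest point projection onto $O$. For $k\ge\tau$, define $V_{k+1}$ by \eqref{eq:V} with no error term and with $\zeta_k=Q(V_k)^{1/2}\xi_{k+1}$. Here the $\xi_k$ are auxiliary vectors whose coordinates in an orthonormal basis are independent symmetric signs. Let $\Gf_k=\sigma(Y_j,\xi_j:N<j\le k)$. Then \eqref{eq:V} holds for all $k\ge N$, with
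\[
 |\zeta_k|\le C,\qquad\E[\zeta_k\mid\Gf_k]=0,\qquad\E[\zeta_k\zeta_k^T\mid\Gf_k]=Q(V_k).
\]
Write $V^s_k$ for the component of $V_k$ in $E^s$.

\begin{lemma}\label{lem:phase}
Under $\Prb_{N,x}$, the variables $Z_k=\psi_{-\log k}(h(V_k))$ converge almost surely to a limit $Z$ with the following properties.
\begin{enumerate}[(i)]
\item The law of $Z$ is absolutely continuous. It is within $CN^{-1/10}$ in total variation of $\Nor(Z_N,\Sigma_N)$, where $cN^{-1-2\eta}I\le\Sigma_N\le CN^{-1+2\eta}I$.
\item The variable $\Delta=\sup_{k\ge N}(k/N)^\lambda\,|V_k-(\psi_{\log k}(Z),0)|$ satisfies
\[
 \Prb_{N,x}(\Delta>\delta)\le C\delta^{-2}\big(|V^s_N|^2+N^{-1+4\eta}\big)\qquad\text{for all }\delta>0 .
\]
In particular, $\Delta<\infty$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge N_0$ we have $\|I+A_s/k\|\le1-\lambda/k$, and so $|V^s_{k+1}|\le(1-\lambda/k)|V^s_k|+C/k$. Hence $V$ stays in a fixed strip. All estimates below are on this strip, where $H$ is bounded.

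(i) Let $\Psi(t,y)=\psi_{-t}(h(y))$. Since $\Psi(t+s,\tilde\phi_s(y))=\Psi(t,y)$, we have $\partial_t\Psi+D_y\Psi\,H=0$. By \eqref{eq:growth} and Lemma~\ref{lem:h},
\[
 ce^{-2\eta t}I\le D_y\Psi\,D_y\Psi^T\le Ce^{2\eta t}I .
\]
Using also $\partial_t\Psi=-g(\Psi)$, we see that all first and second derivatives of $\Psi$ in $(t,y)$ are $O(e^{2\eta t})$. Taylor's formula and \eqref{eq:V} now give
\[
 Z_{k+1}-Z_k=M_k+O(k^{-2+2\eta}),\qquad M_k=k^{-1}D_y\Psi(\log k,V_k)\,\zeta_k .
\]
Here $|M_k|\le Ck^{-1+\eta}$ and $\E[M_kM_k^T\mid\Gf_k]=\Gamma_k(V_k)$, where
\[
 \Gamma_k(y)=k^{-2}D_y\Psi(\log k,y)\,Q(y)\,D_y\Psi(\log k,y)^T .
\]
The function $\Gamma_k$ obeys the bounds \eqref{eq:ell}, and its Lipschitz constant is at most $Ck^{-2+3\eta}$.

For $k\ge n\ge N$, put $v_k=\tilde\phi_{\log(k/n)}(V_n)$ and $\Gamma_{n,k}=\Gamma_k(v_k)$. The sequence $v_k$ is $\Gf_n$-measurable and satisfies \eqref{eq:V} without the noise term. By \eqref{eq:H},
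\[
 \E\big[|V_{k+1}-v_{k+1}|^2\mid\Gf_k\big]\le\Big(1+\frac{2\eta}k+\frac C{k^2}\Big)|V_k-v_k|^2+\frac C{k^2}.
\]
Iterating from $v_n=V_n$ gives $\E|V_k-v_k|^2\le Cn^{-1}(k/n)^{2\eta}$. Therefore
\[
 \sum_{k\ge n}\E\|\Gamma_k(V_k)-\Gamma_{n,k}\|\le C\sum_{k\ge n}k^{-2+3\eta}n^{-1/2}(k/n)^\eta\le Cn^{-3/2+3\eta}.
\]
This is \eqref{eq:freeze}, so Lemma~\ref{lem:density} gives the convergence and (i).

(ii) By \eqref{eq:fibre} and \eqref{eq:growth},
\begin{equation}\label{eq:split}
 |V_k-(\psi_{\log k}(Z),0)|\le C|V^s_k|+Ck^\eta|Z_k-Z| .
\end{equation}
By \eqref{eq:H}, $\E[|V^s_{k+1}|^2\mid\Gf_k]\le(1-2\lambda/k)|V^s_k|^2+Ck^{-2}$. As $2\lambda\le\frac12$, the process $k^{2\lambda}|V^s_k|^2+C'k^{2\lambda-1}$ is a positive supermartingale for a suitable $C'$. The maximal inequality gives
\[
 \Prb_{N,x}\Big(\sup_{k\ge N}(k/N)^\lambda|V^s_k|>\delta\Big)\le\delta^{-2}\big(|V^s_N|^2+C'/N\big).
\]
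For the other term of \eqref{eq:split}, split the range of $k$ into dyadic blocks and use the first bound of Lemma~\ref{lem:density}:
\[
 \E\sup_{k\ge N}(k/N)^{2\lambda}k^{2\eta}|Z_k-Z|^2\le C\sum_{j\ge0}2^{2\lambda j}(2^jN)^{-1+4\eta}\le CN^{-1+4\eta}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Conclusion of the proof}
We need the following special case of the non-convergence theorem in \cite[Section 2.2]{RT}, which extends \cite{P90}. Suppose that a process satisfies \eqref{eq:SA}, where $F$ is smooth and the $U_k$ are bounded martingale differences with uniformly positive definite conditional covariances. Then it has probability zero of converging to a given equilibrium at which the Jacobian has an eigenvalue with positive real part.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose first that $\JacF(p)$ has an eigenvalue with positive real part. Then $\Prb(X(n)\to p)=0$ by the result just quoted. Every orbit converging to $p$ eventually lies in a local centre-stable manifold $\mathcal W$, which is a $C^1$ manifold of positive codimension \cite{S}. Thus $B(p)\subset\bigcup_j\phi_j^{-1}(\mathcal W)$ is null, and all three assertions hold. From now on we assume that there is no such eigenvalue. Item (i) follows from (ii) and (iii) with $S=B(p)$.

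\emph{Proof of (ii).} The event $\{X(n)\to p\}$ is covered by the countably many events $\{Y_N=x,\ \tau=\infty\}$, with $N$ and $x$ as above. On such an event, Lemma~\ref{lem:phase}(ii) gives, almost surely,
\[
 |\chi(Y_k)-(\psi_{\log k}(Z),0)|=O(k^{-\lambda}).
\]
So $X(n)\to p$ if and only if $\psi_t(Z)\to0$, and in that case $X$ follows $\chi^{-1}(\psi_T(Z),0)$ for all large $T$. This proves (ii). It also shows that, $\Prb_{N,x}$-almost surely on $\{\tau=\infty\}$,
\begin{equation}\label{eq:equiv}
 X\text{ follows a point of }S\quad\Longleftrightarrow\quad Z\in\widehat S .
\end{equation}
In particular, the event in (iii) is measurable.

\emph{Proof of (iii).} If $\vol S=0$, then $\widehat S$ is null by Lemma~\ref{lem:vol}. By Lemma~\ref{lem:phase}(i), $\Prb_{N,x}(Z\in\widehat S)=0$ for all $N$ and $x$. By \eqref{eq:equiv}, $X$ almost surely follows no point of $S$.

Now let $\vol S>0$. By Lemma~\ref{lem:vol}, there is a $T$ such that
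\[
 \Lambda=\big\{z\in\widehat S:|\psi_t(z)|\le\varepsilon/2\text{ for all }t\ge T\big\}
\]
has positive measure. Let $z_0\in\Lambda$ be a Lebesgue density point of $\Lambda$. For large $N\ge e^T$, use \eqref{eq:reach} to choose a state $x$ with $\Prb(Y_N=x)>0$ within distance $C/N$ of $\chi^{-1}(\psi_{\log N}(z_0),0)$. Then
\[
 \chi(x)\in O,\qquad|V^s_N|\le C/N,\qquad|Z_N-z_0|\le CN^{-1+\eta}.
\]
On the ball with centre $z_0$ and radius $N^{-1/2-\eta}$, the density of $\Nor(Z_N,\Sigma_N)$ is at least $cN^{r(1/2-\eta)}$. For large $N$, the set $\Lambda$ fills at least half of this ball. Its Gaussian measure is therefore at least $cN^{-2r\eta}\ge cN^{-1/60}$. By Lemma~\ref{lem:phase},
\[
 \Prb_{N,x}\big(Z\in\Lambda,\ \Delta\le\varepsilon/2\big)\ge cN^{-1/60}-CN^{-1/10}-CN^{-1+4\eta},
\]
which is positive for large $N$. On this event $|V_k|\le\varepsilon$ for all $k\ge N$, so $\tau=\infty$. By \eqref{eq:equiv}, $X$ follows a point of $S$ with positive probability.
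\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{th:finite} and \cite[Theorem 2(iii)]{PPR}, $X$ converges almost surely to one of finitely many equilibria. Theorem~\ref{th:main}(i) identifies the support of the limit. Since $L$ is a strict Lyapunov function, the limit set of each orbit is a connected set of equilibria, hence a point. The basins thus form a finite partition of $\D$, and Theorem~\ref{th:main}(iii) applies to each $S\cap B(p)$.

A local minimum of $L$ is an equilibrium, because $L$ decreases strictly along the other orbits. Hence there are finitely many local minima, and all are strict. A strict local minimum of $L$ is Lyapunov stable. Being an isolated equilibrium, it attracts a neighbourhood of itself.
\end{proof}

\section{Proofs of Theorems~\ref{th:test}, \ref{th:saddle}, and \ref{th:Z}}
\subsection{The proof of Theorem~\ref{th:test}}
We first note that $F$ is a gradient. Structures of this kind are known for mean field equations on finite spaces; see \cite{EFLS}.

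\begin{lemma}\label{lem:grad}
Under \eqref{eq:pi} and \eqref{eq:sym}, $-F$ is the gradient of $L$ for a smooth Riemannian metric on $\D^\circ$. At an equilibrium $p$, this metric is $\sum_{i,v}(u^i_v)^2/p^i_v$.
\end{lemma}

\begin{proof}
For $a\in\R^d$ let $\mathsf s(a)_v=e^{a_v}/\sum_ue^{a_u}$. The matrix $D\mathsf s=\diag(\mathsf s)-\mathsf s\mathsf s^T$ is symmetric, annihilates constant vectors, and is positive definite on vectors of sum zero. With $a^i_v=\sum_j\alpha^{ij}_vx^j_v$, we have
\[
 F^i(x)=\mathsf s(a^i)-\mathsf s(\log x^i)=-J^i(x)(\log x^i-a^i),
\]
where $J^i(x)=\int_0^1D\mathsf s\big((1-t)\log x^i+ta^i\big)\,dt$. By \eqref{eq:sym}, $\log x^i-a^i$ differs from $\partial L/\partial x^i$ by a constant vector. The required metric is thus given by the inverses of the $J^i$ on vectors of sum zero. At an equilibrium, $J^i(p)=\diag(p^i)-p^i(p^i)^T$. This matrix sends $(u_v/p^i_v)_v$ to $u$ whenever $\sum_vu_v=0$.
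\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}]
By Lemma~\ref{lem:grad}, $\JacF(p)$ is self-adjoint for the metric at $p$. So its spectrum is real and $E^c=\ker\JacF(p)$. Since $F$ is tangent to the centre manifold, near $0$ the field $-g$ is the gradient of $L\circ\iota$ for the induced metric.

By Theorem~\ref{th:finite}, $p$ is an isolated zero of the analytic map $F$. The {\L}ojasiewicz inequality \cite{Lo} gives $|F(x)|\ge c|x-p|^q$ near $p$, for some integer $q$. Take $\ell\ge q+10$. Then $L\circ\iota-L(p)$ has a non-zero Taylor term of degree at most $q+1$. Its terms of degree one and two vanish, which establishes \eqref{eq:P}. It follows that $g(u)=-\nabla P(u)+O(|u|^k)$, the gradient being taken for the metric at $p$. By Theorem~\ref{th:main} and Lemma~\ref{lem:vol}, it remains to decide whether $\{z:\psi_t(z)\to0\}$ has positive measure.

Write $u=\rho\theta$ with $\theta\in\Sph_p$, and divide the field by $\rho^{k-2}$. This gives the system
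\[
 \rho'=\rho\big(-kP(\theta)+O(\rho)\big),\qquad\theta'=-\nabla_{\Sph_p}P(\theta)+O(\rho),
\]
which by Taylor's formula extends as a $C^2$ system across $\rho=0$. Its equilibria on $\{\rho=0\}$ are the critical points $\theta_*$ of $P|_{\Sph_p}$. The eigenvalues at such a point are $-kP(\theta_*)$ and the negatives of the eigenvalues of the Hessian of $P|_{\Sph_p}$. By hypothesis, none of them is zero.

Consider an orbit with $\rho>0$ and $\rho\to0$. Its limit set is an internally chain transitive set of the gradient flow on $\{\rho=0\}$. That flow has finitely many equilibria, so the limit set is one of them \cite[Proposition 6.4]{B99}. If no $\theta_*$ is a local minimum with $P(\theta_*)>0$, then all the stable manifolds have positive codimension, and these orbits form a null set. If some $\theta_*$ is such a minimum, then $(0,\theta_*)$ is a sink and attracts an open set of points with $\rho>0$.

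When $E^c$ is a line, $\Sph_p$ consists of two points. Both are local minima, and $P$ vanishes at neither. The last assertion follows.
\end{proof}

\subsection{The proof of Theorem~\ref{th:saddle}}
In both cases $\pi^i(x)$ does not depend on $i$ and is a function of the average $\bar x=\frac1m\sum_ix^i$. Hence $\bar x$ solves an autonomous equation.

\begin{proof}[Proof of Theorem~\ref{th:saddle}]
(i) With $y_v=\bar x_v-1/d$, the equation is
\[
 \dot y_v=-y_v-\frac1d+\frac{e^{dy_v}}{\sum_ue^{dy_u}} .
\]
The hyperplanes $\{y_u=y_v\}$ are invariant. Suppose that an orbit outside them tends to $0$, and label the vertices so that $y_1>y_2>\dots>y_d$. As $\sum_vy_v=0$, we have $y_2\ge-y_1/(d-1)$ and $|y|\le Cy_1$. Since $d\ge3$, this gives $y_1+y_2\ge y_1/2\ge c|y|$. Using $\sum_ue^{dy_u}=d+O(|y|^2)$, we find
\[
 \frac{\dot y_1-\dot y_2}{y_1-y_2}=\frac d2(y_1+y_2)+O(|y|^2)>0
\]
for small $y$. This contradicts $y_1-y_2\to0$. So $B(p)$ lies in a finite union of hyperplanes, and Theorem~\ref{th:main}(i) applies.

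(ii) The variable $z=\bar x_1$ solves $\dot z=-z+f(z)$, where $f(z)=(1+3e^{4/3-16z/3})^{-1}$. We have $f(\frac14)=\frac14$ and $f'(\frac14)=1$, and $f$ is strictly convex on $[0,\frac25]$. Thus $\dot z>0$ on that interval except at $\frac14$. Hence $z(t)\to\frac14$ if and only if $z(0)\le\frac14$. Since $\dot x^i_1=-x^i_1+f(z)$, we get $B(p)=\{\bar x_1\le\frac14\}$, which has positive volume.
\end{proof}

\subsection{The proof of Theorem~\ref{th:Z}}
Take $d=2$, with $\alpha^{ij}_v=-2$ for $i\ne j$ and $\alpha^{ii}_v=0$. Use the coordinates $y_i=x^i_2-x^i_1$ on $\D$, and put $\sigma=\sum_iy_i$. The equation $\dot x=F(x)$ becomes
\begin{equation}\label{eq:tanh}
 \dot y_i=-y_i+\tanh(y_i-\sigma)=-\sigma-\tfrac13(y_i-\sigma)^3+O(|y|^5).
\end{equation}
At an equilibrium, $\operatorname{artanh}y_i-y_i=-\sigma$ for all $i$. The left side is strictly increasing in $y_i$, so the $y_i$ are all equal. Then $\operatorname{artanh}y_i+(m-1)y_i=0$, and so the only equilibrium is $p=\{y=0\}$. There, $E^c=\{\sigma=0\}$, and $E^s$ is spanned by $(1,\dots,1)$, with eigenvalue $-m$.

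\begin{lemma}\label{lem:angle}
Let $m\in\{2,3\}$. If $z\ne0$ and $\psi_t(z)\to0$, then $\sqrt t\,\psi_t(z)\to\sqrt3\,\theta_\infty(z)$ for some $\theta_\infty(z)\in\Sph$. For a Borel set $A\subset\Sph$, the set $\theta_\infty^{-1}(A)$ is Lebesgue null if and only if $A$ is null for the uniform measure.
\end{lemma}

\begin{proof}
As \eqref{eq:tanh} has no quadratic terms, $\omega(u)=O(|u|^3)$. For $u\in E^c$, the number $u_i^3-\frac12|u|^2u_i$ does not depend on $i$: it equals $0$ if $m=2$, and $u_1u_2u_3$ if $m=3$. Projecting \eqref{eq:tanh} onto $E^c$ therefore gives
\[
 g(u)=-\tfrac16|u|^2u+O(|u|^5).
\]
In polar coordinates $u=\rho\theta$,
\[
 \dot\rho=-\tfrac16\rho^3+\rho^5a(\rho,\theta),\qquad\dot\theta=\rho^4b(\rho,\theta),
\]
where $a$ and $b$ are $C^1$ up to $\rho=0$. For small initial $\rho>0$, it follows that $\rho$ decreases to $0$ and that the derivative of $\rho^{-2}$ tends to $\frac13$. Thus $t\rho^2\to3$.

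Moreover, $d\theta/d\rho=\rho b/(-\frac16+\rho^2a)$ is a $C^1$ equation on $\Sph$ up to $\rho=0$. So $\theta$ converges, and for each small $\rho_0$ the map $\theta\mapsto\theta_\infty(\rho_0\theta)$ is a $C^1$ diffeomorphism of $\Sph$. By Fubini's theorem, the part of $\theta_\infty^{-1}(A)$ in a small ball around $0$ is null if and only if $A$ is. The whole set is the union of the images of this part under the maps $\psi_{-j}$, $j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Z}]
For a Borel set $A\subset\Sph$, let $B_A$ be the set of $x\in\D$ such that $\sqrt{t/3}\;y(\phi_t(x))$ converges to a point of $A$. This is a saturated Borel subset of $B(p)$, and $\widehat{B_A}=\theta_\infty^{-1}(A)$. The subset of $E^c$ associated in the same way with $B(p)\setminus B_\Sph$ is $\{0\}$. By Lemmas~\ref{lem:vol} and~\ref{lem:angle}, $B(p)\setminus B_\Sph$ is null, and $B_A$ is null if and only if $A$ is.

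By Corollary~\ref{cor}, $X(n)\to p$ almost surely. Theorem~\ref{th:main} then shows that $X$ almost surely follows a point of $B_\Sph$. It also shows that $X$ follows a point of $B_A$ with positive probability exactly when $A$ is not null. Hence $\sqrt{\log n}\;y(Y_n)\to\sqrt3\,\Theta$ almost surely, where the law of $\Theta$ has the stated null sets.

It remains to pass from $Y$ to the walks on $\Z$. Identify left and right steps with the vertices $1$ and $2$, and let $Y'_n\in\D$ record the proportions of these steps up to time $n$. Then $y(Y'_n)=S_n/n$, and from time $2$ onwards the Markov chains $Y'$ and $Y$ have the same transition probabilities. With positive probability, $Y'_2$ equals the initial state $Y_2$. Conversely, almost surely every walk eventually steps in both directions, and by \eqref{eq:reach} the state of $Y'$ is then one that $Y$ occupies at the same time with positive probability. By the Markov property, a tail event is null for $Y'$ if and only if it is null for $Y$. This proves the limit statement.

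Finally, the points of $\Sph$ with a vanishing coordinate form a null set. So almost surely $\Theta_i\ne0$, and hence $|S^i_n|\to\infty$, for every $i$.
\end{proof}

\end{document}
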